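\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\wi}{\mathrm{wi}}
\newcommand{\Vect}{\mathrm{Vec}}
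\newcommand{\sVect}{\mathrm{sVec}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Fusion categories of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the height of a fusion category to be the ratio of its Frobenius-Perron dimension to the smallest Galois conjugate of that dimension. The height is unchanged by Morita equivalence and by passage to a subcategory of integer index, and in particular by group extensions. We prove that, up to these operations, there are only finitely many fusion categories of bounded height. No bound on the rank, the exponent or the degree of the dimension is assumed, and the categories need not be unitary or pivotal.

The central step is to show that a fusion category of bounded height has a weakly integral subcategory of bounded index. More generally, if a positive proportion of the conjugates of the dimension are comparable to it, then there is a subcategory of bounded index whose dimension has bounded degree. We also show that the heights of fusion categories form a discrete set, and that the index cannot be bounded by a power of the height.
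\end{abstract}
\maketitle

\section{Introduction}

Etingof, Nikshych and Ostrik \cite{ENO2} classified the extensions of a fusion category $\C$ by a finite group $G$ in terms of maps from $BG$ to the classifying space of the Brauer-Picard groupoid of $\C$. It is therefore natural to study fusion categories modulo Morita equivalence and group extensions. The known finiteness theorems do not help with this problem. They bound the dimension \cite{ENO1,O2}, its norm \cite{S}, or, for modular categories, the rank \cite{BNRW,Li}, and all these quantities become arbitrarily large under extensions. In this paper we prove a finiteness theorem for an invariant that extensions do not change.

Write $d(\C)$ for the Frobenius-Perron dimension of a fusion category $\C$ over $\mathbb C$. It is a totally positive cyclotomic integer, and it is the largest of its Galois conjugates. For $\sigma$ in $\Gamma:=\Gal(\BQ^{\rm ab}/\BQ)$ put
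\[
h_\sigma(\C):=\frac{d(\C)}{\sigma(d(\C))},\qquad h(\C):=\max_{\sigma\in\Gamma}h_\sigma(\C).
\]
We call $h(\C)$ the {\em height} of $\C$. Thus $h(\C)=1$ exactly when $\C$ is {\em weakly integral}, i.e., when $d(\C)\in\BZ$.

The {\em index} of a fusion subcategory $\D\subset\C$ is $[\C:\D]:=d(\C)/d(\D)$. Every $\C$ has a largest weakly integral fusion subcategory $\C_{\wi}$, and it is easy to see that $h(\C)\le[\C:\C_{\wi}]$. Our first theorem is a converse.

\begin{theorem}\label{index}
For every $M\ge1$ there is a constant $B(M)$ such that every fusion category $\C$ with $h(\C)\le M$ satisfies
\[
[\C:\C_{\wi}]\le B(M).
\]
\end{theorem}

Theorem \ref{index} and its proof have the following consequences.

\begin{corollary}\label{discrete}
\begin{enumerate}
\item[(i)] For any $M$ and $n$ there are finitely many fusion categories with $h(\C)\le M$ and $d(\C_{\wi})\le n$. In particular, only finitely many fusion categories with $1<h(\C)\le M$ have no nontrivial proper fusion subcategory.
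\item[(ii)] Every bounded interval contains only finitely many heights of fusion categories. The smallest height other than $1$ is $(3+\sqrt5)/2$.
\end{enumerate}
\end{corollary}

Let {\em commensurability} be the equivalence relation on fusion categories generated by Morita equivalence and by inclusions $\D\subset\C$ with $[\C:\D]\in\BZ$. For example, $\D$ is commensurable with all its group extensions and equivariantizations, and with $\D\bt\W$ for any weakly integral $\W$. Commensurable categories have the same height. Our second theorem is an analog of Northcott's theorem on algebraic numbers, except that no bound on the degree is needed.

\begin{theorem}\label{northcott}
For every $M$, the fusion categories of height at most $M$ fall into finitely many commensurability classes.
\end{theorem}

Theorem \ref{index} is a special case of a result in which only some of the conjugates of $d(\C)$ are assumed to be large.

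\begin{theorem}\label{general}
Let $\C$ be a fusion category, $M\ge1$ and $0<\delta\le1$.
\begin{enumerate}
\item[(i)] Let $\Sigma\subset\Gamma$ be a subset closed under inverses, and suppose that $h_\sigma(\C)\le M$ for all $\sigma\in\Sigma$. Then $\C$ has a fusion subcategory whose dimension is fixed by $\Sigma$ and whose index is at most a constant $B(M)$ depending only on $M$.
\item[(ii)] Suppose that a proportion at least $\delta$ of the Galois conjugates of $d(\C)$ are greater than or equal to $d(\C)/M$. Then $\C$ has a fusion subcategory of index at most $B(M^{\lceil2/\delta\rceil})$ whose dimension has degree at most $1/\delta$ over $\BQ$.
\end{enumerate}
\end{theorem}

The proofs take place in a Drinfeld center, where the Galois conjugates of the unit object give rise to a canonical fusion subcategory $\G$. This subcategory was used by Li \cite{Li}, who showed that its centralizer is the largest weakly integral subcategory and bounded $d(\G)$ in terms of the rank. Lemma \ref{mass} below is his argument, adapted to a subset of $\Gamma$. The new point is that $d(\G)$ can be bounded with no information on the rank or on the number field involved.

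The eigenvalues of the generators of $\G$ are units, which reflects Ostrik's theorem on formal codegrees \cite{O1}. Under our hypothesis these units and their inverses have bounded conjugates, and theorems of Loxton and Mann then confine them to a finite set. Combining Loxton's theorem with relations among roots of unity in this way is a method of Dvornicich and Zannier \cite{DZ}. Small cyclotomic integers were applied to fusion categories by Calegari, Morrison and Snyder \cite{CMS}.

\subsection{Organization}
Section \ref{prelim} collects the facts about dimensions, modular categories and \'etale algebras that we need. Section \ref{units} contains the number-theoretic input. In Section \ref{galois} we bound the subcategory $\G$, and in Section \ref{proofs} we deduce Theorems \ref{index} and \ref{general} and Corollary \ref{discrete}. In Section \ref{classes} we prove Theorem \ref{northcott} and give its counterparts for the Witt group and for group extensions. Section \ref{examples} contains examples.

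\begin{remark}
Our results fall short of two open finiteness problems. One asks whether there are finitely many fusion categories of each rank. The other, posed in \cite{ENO1}, asks whether global dimensions form a discrete set. We solve neither. Since there are finitely many weakly integral categories of each rank \cite[\S8]{ENO1}, Theorem \ref{index} shows that the first problem is equivalent to bounding the height in terms of the rank. Our results also say nothing about the structure of weakly integral categories.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{General conventions}
We work over $\mathbb C$ and refer to \cite{EGNO} for the basic theory. We write $d(X)$ for the Frobenius-Perron dimension of an object $X$, and $K_0(\C)$ for the Grothendieck ring. We put $R_\C:=\sum_X d(X)X$, where the sum is over simple objects. The following facts are from \cite[\S\S2, 3, 5, 8]{ENO1}.

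\begin{enumerate}
\item[(F1)] The number $d(X)$ is a real cyclotomic integer. Every eigenvalue of multiplication by $X$ on $K_0(\C)$ is an algebraic integer whose conjugates all have absolute value at most $d(X)$.
\item[(F2)] There are finitely many fusion categories, and finitely many braided fusion categories, of bounded Frobenius-Perron dimension.
\item[(F3)] A surjective tensor functor $F:\A\to\C$ satisfies $F(R_\A)=\frac{d(\A)}{d(\C)}R_\C$.
\item[(F4)] Every fusion category $\C$ has a spherical $\BZ/2\BZ$-equivariantization $\widetilde\C$, its pivotalization. In particular $d(\widetilde\C)=2d(\C)$, and there is a surjective tensor functor $\widetilde\C\to\C$.
\end{enumerate}

The center $\Z(\widetilde\C)$ is a modular category of dimension $4d(\C)^2$, so
\begin{equation}\label{square}
h_\sigma(\Z(\widetilde\C))=h_\sigma(\C)^2.
\end{equation}
A $G$-equivariantization of $\C$ is Morita equivalent to the $G$-extension $\C\rtimes G$, so $\widetilde\C$ is commensurable with $\C$.

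\subsection{Galois conjugates of dimensions}
For $\Sigma\subset\Gamma$, let $\C^\Sigma$ be the full subcategory of $\C$ spanned by the simple objects $X$ such that $d(X)^2$ is fixed by $\Sigma$. Subcategories of this kind are studied in \cite{GS}.

\begin{lemma}\label{fixed}
\begin{enumerate}
\item[(i)] $\C^\Sigma$ is a fusion subcategory, and any tensor functor $\A\to\C$ maps $\A^\Sigma$ into $\C^\Sigma$.
\item[(ii)] A fusion subcategory $\D$ lies in $\C^\Sigma$ if and only if $d(\D)$ is fixed by $\Sigma$. In particular, $\C^\Gamma=\C_{\wi}$.
\item[(iii)] If $\sigma\in\Sigma$ or $\sigma^{-1}\in\Sigma$, then $1\le h_\sigma(\C)\le[\C:\C^\Sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), $\sigma(d(X))$ is real and $|\sigma(d(X))|\le d(X)$ for every object $X$. If equality holds for $X$, then by the triangle inequality it holds for every summand of $X$. Applying this to tensor products and to images under a tensor functor gives (i).

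Parts (ii) and (iii) follow by comparing the sums $\sum\sigma(d(X))^2$ and $\sum d(X)^2$ term by term.
\end{proof}

\begin{lemma}\label{quotient}
If $F:\A\to\C$ is a surjective tensor functor, then $[\C:\C^\Sigma]\le[\A:\A^\Sigma]$.
\end{lemma}

\begin{proof}
Let $\D\subset\C^\Sigma$ be the fusion subcategory generated by $F(\A^\Sigma)$. The coefficient of $\be$ in $F(R_{\A^\Sigma})$ is at most its coefficient in $F(R_\A)$. By (F3) this says that $d(\A^\Sigma)/d(\D)\le d(\A)/d(\C)$. Hence $[\C:\D]\le[\A:\A^\Sigma]$.
\end{proof}

\subsection{Modular categories}\label{modular}
Let $\B$ be a modular category, and let $(s_{XY})$ be its normalized $S$-matrix, indexed by simple objects. We use the following standard facts \cite[\S\S8.13--8.21]{EGNO}.

The matrix $(s_{XY})$ is symmetric and unitary, its entries are cyclotomic, and the entries $s_{\be Y}$ are real and nonzero. The characters of $K_0(\B)$ are the maps $\chi_Y(X)=s_{XY}/s_{\be Y}$. They separate the elements of $K_0(\B)$ and satisfy $\chi_Y(X^*)=\overline{\chi_Y(X)}$. Put $x_Y:=s_{\be Y}^2$, and let $\tau:K_0(\B)\ot\mathbb C\to\mathbb C$ be the coefficient of $\be$. Then
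\begin{equation}\label{trace}
\tau=\sum_Y x_Y\chi_Y.
\end{equation}
Let $Z$ be the simple object with $\chi_Z=d$. Since the column of $Z$ is a unit vector, $x_Z=1/d(\B)$.

For every $\sigma\in\Gamma$ there are a permutation $\hat\sigma$ of the simple objects and signs $\epsilon_\sigma(X)$ such that
\begin{equation}\label{symmetry}
\sigma(s_{XY})=\epsilon_\sigma(X)\,s_{\hat\sigma(X)Y}.
\end{equation}
This is the Galois symmetry of Coste and Gannon \cite{CG}.

Finally, the centralizer $\G'$ of a fusion subcategory $\G\subset\B$ satisfies
\begin{equation}\label{centralizer}
d(\G)\,d(\G')=d(\B).
\end{equation}
This holds in any non-degenerate braided fusion category.

\subsection{\'Etale algebras}
Let $\B$ be a non-degenerate braided fusion category, $A\in\B$ a connected \'etale algebra, and $\B_A^0$ the category of local $A$-modules. We need the following results of \cite[\S\S3--5]{DMNO}.

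\begin{enumerate}
\item[(E1)] $\B_A^0$ is non-degenerate and Witt equivalent to $\B$, and $d(\B_A^0)=d(\B)/d(A)^2$. A Lagrangian algebra in $\B_A^0$ is a Lagrangian algebra in $\B$ containing $A$.
\item[(E2)] $\B$ is Witt trivial if and only if it is the center of a fusion category, if and only if it contains a Lagrangian algebra $L$. In that case $\B\cong\Z(\B_L)$, where $\B_L$ is the fusion category of $L$-modules. To each \'etale subalgebra $A\subset L$ there corresponds a fusion subcategory of $\B_L$ of index $d(A)$.
\item[(E3)] For any braided fusion category $\G$, the object
\[
A_\G:=\bigoplus_{V\text{ simple}}V\bt V^*
\]
is a connected \'etale algebra in $\G\bt\G^{\rev}$, of dimension $d(\G)$.
\end{enumerate}

\begin{lemma}\label{subcat}
Let $\D$ be a fusion category and $A\in\Z(\D)$ a connected \'etale algebra. Then $\D$ is Morita equivalent to a fusion category that has a fusion subcategory of index $d(A)$.
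\end{lemma}

\begin{proof}
By (E1) the category $\Z(\D)_A^0$ is Witt trivial, so $A$ is contained in a Lagrangian algebra $L\in\Z(\D)$. By (E2) the fusion category $\Z(\D)_L$ has a subcategory of index $d(A)$ and has the same center as $\D$. It is therefore Morita equivalent to $\D$ \cite[Theorem 3.1]{ENO3}.
\end{proof}

\section{Units with bounded conjugates}\label{units}

Let $\zeta_m$ denote a primitive $m$-th root of unity. We use two classical results.

\begin{theorem}[Loxton \cite{Lo}]\label{loxton}
For every $R$ there is an integer $L$ such that every cyclotomic integer whose conjugates all have absolute value at most $R$ is a sum of at most $L$ roots of unity.
\end{theorem}

\begin{theorem}[Mann \cite{Ma}]\label{mann}
Suppose that a sum of $n$ roots of unity vanishes and that no nonempty proper subsum vanishes. Then the order of the ratio of any two terms divides the product of the primes not exceeding $n$.
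\end{theorem}

There are infinitely many real cyclotomic integers with bounded conjugates, even among units; the numbers $\zeta_p+\zeta_p^{-1}$ for odd primes $p$ are an example. This changes if the inverse is bounded as well.

\begin{proposition}\label{twosided}
For every $R$ there are an integer $m$ and a finite set $U\subset\BZ[\zeta_m]$ with the following property. If $u$ and $u^{-1}$ are cyclotomic integers whose conjugates all have absolute value at most $R$, then $|u|^2\in U$.
\end{proposition}

\begin{proof}
By Theorem \ref{loxton} we can write
\[
u=\xi_1+\dots+\xi_a,\qquad u^{-1}=\eta_1+\dots+\eta_b,\qquad a,b\le L,
\]
where the $\xi_i,\eta_j$ are roots of unity and $L$ depends only on $R$. Let $\Lambda$ be the free abelian group with basis $e_1,\dots,e_a,f_1,\dots,f_b$. Define a homomorphism $\phi:\Lambda\to\mathbb C^\times$ by $\phi(e_i)=\xi_i$ and $\phi(f_j)=\eta_j$. The equation $uu^{-1}=1$ becomes
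\begin{equation}\label{vanishing}
\sum_{i,j}\phi(e_i+f_j)-\phi(0)=0.
\end{equation}
We call the vectors $e_i+f_j$ and $0$ the exponents of the corresponding terms.

Partition \eqref{vanishing} into minimal vanishing subsums. Let $\Lambda_0\subset\Lambda$ be generated by the differences of exponents of terms lying in the same subsum. By Theorem \ref{mann}, $\phi^{2Q}$ is trivial on $\Lambda_0$, where $Q$ is the product of the primes not exceeding $L^2+1$.

Let $\Lambda_1:=\Lambda\cap\BQ\Lambda_0$. The group $\Lambda_0$ is generated by vectors with coordinates in $\{0,\pm1\}$, so for a given $L$ there are finitely many possibilities for the pair $\Lambda_0\subset\Lambda$. Hence $[\Lambda_1:\Lambda_0]$ divides an integer $E$ depending only on $L$. Put $m:=2QE$. Then $\phi^m$ is trivial on $\Lambda_1$.

The group $\Lambda/\Lambda_1$ is free abelian, so its complex group algebra is a ring of Laurent polynomials. Write $t^v$ for the monomial corresponding to $v\in\Lambda$, and consider
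\[
P:=\sum_i\xi_i\,t^{e_i},\qquad P':=\sum_j\eta_j\,t^{f_j}.
\]
The terms of $PP'-1$ correspond to the terms of \eqref{vanishing}. Within each minimal subsum they involve the same monomial, and their coefficients add up to zero. Therefore $PP'=1$.

An invertible Laurent polynomial is a scalar multiple of a monomial. So $P=c\,t^{e_k}$ for some $k$, where $c$ is the sum of those $\xi_i$ for which $e_i-e_k\in\Lambda_1$. For these $i$ we have $(\xi_i/\xi_k)^m=1$. Setting $t=1$, we find that $u=c\in\xi_k\BZ[\zeta_m]$.

Thus $|u|^2=u\bar u$ lies in $\BZ[\zeta_m]$, and its conjugates have absolute value at most $R^2$. There are finitely many such elements of $\BZ[\zeta_m]$.
\end{proof}

\section{The Galois subcategory of a modular category}\label{galois}

Throughout this section $\B$ is a modular category, and we use the notation of Section \ref{modular}.

\subsection{Galois conjugates of the unit object}
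For $\sigma\in\Gamma$ put
\[
S_\sigma:=\hat\sigma(\be),\qquad y_\sigma:=[S_\sigma\ot S_\sigma^*]\in K_0(\B),\qquad c_Y(\sigma):=\frac{\sigma(x_Y)}{x_Y}.
\]

\begin{lemma}\label{eigen}
Let $Y$ be a simple object, and let $u:=\chi_Y(S_\sigma)$. Then
\begin{enumerate}
\item[(i)] $u$ is real and $\chi_Y(y_\sigma)=u^2=c_Y(\sigma)>0$;
\item[(ii)] $d(S_\sigma)^2=c_Z(\sigma)=h_\sigma(\B)$;
\item[(iii)] $u$ and $u^{-1}$ are cyclotomic integers, and their conjugates are bounded in absolute value by $h_\sigma(\B)^{1/2}$ and $h_{\sigma^{-1}}(\B)^{1/2}$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{symmetry} we have $u=\pm\sigma(s_{\be Y})/s_{\be Y}$. Since $s_{\be Y}$ is a nonzero real cyclotomic number, (i) follows. Taking $Y=Z$ and using $x_Z=1/d(\B)$ gives (ii).

The assertion about $u$ in (iii) follows from (ii) and (F1). The assertion about $u^{-1}$ follows in the same way, since
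\[
u^{-1}=\pm\,\sigma\!\left(\frac{\sigma^{-1}(s_{\be Y})}{s_{\be Y}}\right)=\pm\,\sigma(\chi_Y(S_{\sigma^{-1}})).\qedhere
\]
\end{proof}

\subsection{The subcategory $\G_\Sigma$}
Let $\Sigma\subset\Gamma$ be nonempty. Define $\G_\Sigma\subset\B$ to be the fusion subcategory generated by the objects $S_\sigma\ot S_\sigma^*$, $\sigma\in\Sigma$. Let $y\in K_0(\B)$ be the sum of the {\em distinct} elements among the $y_\sigma$, $\sigma\in\Sigma$. Let $V$ be the set of values $\chi_Y(y)$. Its largest element is $d(y)$. Put
\[
p(t):=\prod_{v\in V,\ v\ne d(y)}\frac{t-v}{d(y)-v}.
\]

\begin{lemma}[cf.\ {\cite[Lemma 3.4]{Li}}]\label{mass}
We have $\tau(p(y))=1/d(\G_\Sigma)$, and the centralizer of $\G_\Sigma$ is contained in $\B^\Sigma$.
\end{lemma}

\begin{proof}
Write $\G=\G_\Sigma$. The element $y$ is the class of a self-dual object generating $\G$. So multiplication by $y$ on $K_0(\G)\ot\mathbb R$ is given by an irreducible symmetric matrix with nonnegative entries, and its eigenvalues lie in $V$. By the Frobenius-Perron theorem the eigenvalue $d(y)$ is simple, with eigenvector $R_\G$. Hence $p(y)=p(y)\cdot\be$ is the orthogonal projection of $\be$ onto the line spanned by $R_\G$, namely $R_\G/d(\G)$. This proves the first assertion.

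Let $I$ be the set of simple $Y$ with $\chi_Y(y)=d(y)$. By \eqref{trace} we have $1/d(\G)=\sum_{Y\in I}x_Y$, so \eqref{centralizer} gives
\[
d(\G')=\sum_{Y\in I}\frac{x_Y}{x_Z}.
\]
We have $\chi_Y(y_\sigma)\le d(y_\sigma)$ for all $Y$ and $\sigma$, and for $Y\in I$ equality must hold for every $\sigma\in\Sigma$. By Lemma \ref{eigen} this means that $c_Y(\sigma)=c_Z(\sigma)$, i.e., that $\sigma$ fixes $x_Y/x_Z$. Thus $d(\G')$ is fixed by $\Sigma$, and Lemma \ref{fixed}(ii) applies.
\end{proof}

\subsection{The bound}

\begin{theorem}\label{bound}
For every $M$ there is a constant $B_0(M)$ with the following property. Let $\B$ be a modular category, and let $\Sigma\subset\Gamma$ be a nonempty subset closed under inverses such that $h_\sigma(\B)\le M$ for all $\sigma\in\Sigma$. Then
\[
[\B:\B^\Sigma]\le d(\G_\Sigma)\le B_0(M).
\]
\end{theorem}

\begin{proof}
The first inequality follows from Lemma \ref{mass} and \eqref{centralizer}. We prove the second one.

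{\bf Step 1.} Let $m$ and $U\subset\BZ[\zeta_m]$ be given by Proposition \ref{twosided} for $R=\sqrt M$. By Lemma \ref{eigen},
\begin{equation}\label{inU}
\chi_Y(y_\sigma)=c_Y(\sigma)\in U\qquad\text{for all }Y\text{ and all }\sigma\in\Sigma.
\end{equation}

{\bf Step 2.} We show that there are at most $m$ distinct elements $y_\sigma$ with $\sigma\in\Sigma$. Let $\Delta\subset\Gamma$ be the group generated by $\Sigma$, and let $\Delta_0\subset\Delta$ be the stabilizer of $\zeta_m$. The identity
\[
c_Y(\gamma\gamma')=c_Y(\gamma)\,\gamma(c_Y(\gamma'))
\]
and \eqref{inU} show that $c_Y(\gamma)\in\BQ(\zeta_m)$ for all $\gamma\in\Delta$. The same identity then shows that $c_Y$ restricts to a homomorphism from $\Delta_0$ to the multiplicative group of positive real numbers. Its image is finite, because $x_Y$ has finitely many conjugates, and is therefore trivial.

So $\Delta_0$ fixes every $x_Y$. Consequently $\chi_Y(y_\sigma)$, and hence $y_\sigma$ itself, depends only on the coset $\sigma\Delta_0$. There are at most $m$ such cosets.

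{\bf Step 3.} By Steps 1 and 2, every element of $V$ is a sum of at most $m$ elements of $U$. Hence the polynomial $p$ belongs to a finite set depending only on $M$. Also $d(y)\le mM$, so $\tau(y^n)$ is an integer between $0$ and $(mM)^n$ for each $n$. It follows that $\tau(p(y))$ belongs to a finite set depending only on $M$. By Lemma \ref{mass}, so does $d(\G_\Sigma)$.
\end{proof}

\section{Proofs of Theorems \ref{index} and \ref{general}}\label{proofs}

In this section $\C$ is a fusion category and $\B:=\Z(\widetilde\C)$. By \eqref{square} and Lemma \ref{eigen}(ii),
\begin{equation}\label{hdim}
h_\sigma(\C)=d(S_\sigma),\qquad S_\sigma\in\B.
\end{equation}
So $h_\sigma(\C)$ is a totally positive algebraic integer that is the largest of its conjugates. It is a unit by Lemma \ref{eigen}(iii).

\subsection{Proof of Theorem \ref{general}(i) and Theorem \ref{index}}
We may assume that $\Sigma$ is nonempty. The composition $\B\to\widetilde\C\to\C$ is a surjective tensor functor. By Lemma \ref{quotient}, \eqref{square} and Theorem \ref{bound},
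\[
[\C:\C^\Sigma]\le[\B:\B^\Sigma]\le B_0(M^2).
\]
This proves Theorem \ref{general}(i) with $B(M):=B_0(M^2)$. Theorem \ref{index} is the case $\Sigma=\Gamma$. \qed

\subsection{Proof of Theorem \ref{general}(ii)}
Let $G$ be the Galois group of the abelian extension $\BQ(d(\C))/\BQ$. The number $h_\sigma:=h_\sigma(\C)$ depends only on the image of $\sigma$ in $G$. Since $h_{\sigma'}$ is the largest of its conjugates,
\begin{equation}\label{submult}
h_{\sigma\sigma'}=h_\sigma\,\sigma(h_{\sigma'})\le h_\sigma h_{\sigma'}.
\end{equation}

Let $J:=\{\sigma\in G\mid h_\sigma\le M\}$. Then $1\in J$ and $|J|\ge\delta|G|$. Put $k:=\lceil2/\delta\rceil$, and let $H\subset G$ be the stabilizer of the product set $J^k$ under translation. Kneser's addition theorem \cite[Chapter 4]{Na} gives
\[
|J^k|\ge k|JH|-(k-1)|H|.
\]
If $J\not\subset H$, then $|JH|\ge2|H|$, and so $|J^k|>k|JH|/2\ge|G|$, which is impossible. Hence $J\subset H$, and $[G:H]\le1/\delta$. Since $1\in J^k$, we also have $H\subset J^k$. By \eqref{submult}, $h_\sigma\le M^k$ for all $\sigma\in H$.

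Now apply part (i) to the preimage $\Sigma$ of $H$ in $\Gamma$. A cyclotomic number fixed by $\Sigma$ has degree at most $[\Gamma:\Sigma]\le1/\delta$, so the result follows. \qed

\subsection{Proof of Corollary \ref{discrete}}
In part (i) we have $d(\C)\le nB(M)$, so the claim follows from (F2). If $h(\C)>1$ and $\C$ has no nontrivial proper fusion subcategory, then $\C_{\wi}=\Vect$.

If $h(\C)\le M$, then \eqref{inU} with $Y=Z$ shows that $h(\C)^2$ lies in a finite set depending only on $M$. This proves the first statement of (ii).

Suppose that $h(\C)<4$. By \eqref{hdim} and Kronecker's theorem, $h(\C)=4\cos^2(\pi/n)$ for some $n\ge3$. The three smallest such numbers are $1$, $2$ and $(3+\sqrt5)/2$. The number $2$ is not a unit, and $(3+\sqrt5)/2$ is the height of the Fibonacci category. \qed

\section{Classification up to commensurability}\label{classes}

\subsection{A gluing lemma}

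\begin{lemma}\label{gluing}
Let $\B_1,\B_2$ be non-degenerate braided fusion categories, each containing a braided fusion category $\G$ as a fusion subcategory. Let $\E_i$ be the centralizer of $\G$ in $\B_i$. Then there is a non-degenerate braided fusion category $\N$ such that
\begin{enumerate}
\item[(i)] $\N$ is Witt equivalent to $\B_1\bt\B_2^{\rev}$;
\item[(ii)] $d(\N)=d(\E_1)\,d(\E_2)$;
\item[(iii)] $\N$ contains $\E_2^{\rev}$ as a fusion subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $A:=A_\G$ as an algebra in $\B_1\bt\B_2^{\rev}$, and let $\N$ be its category of local modules. Then (i) and (ii) follow from (E1) and \eqref{centralizer}.

For $X\in\E_2$ the object $\be\bt X$ centralizes $A$. So $X\mapsto(\be\bt X)\ot A$ is a braided tensor functor $\E_2^{\rev}\to\N$. The space of $A$-module morphisms between the images of $X$ and $X'$ is
\[
\bigoplus_V\Hom(\be,V)\ot\Hom(X,X'\ot V^*)=\Hom(X,X'),
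\]
where $V$ runs over the simple objects of $\G$. Hence the functor is fully faithful.
\end{proof}

\begin{corollary}\label{witt}
The Witt classes of modular categories of height at most $M$ lie in finitely many cosets of the subgroup of classes of weakly integral categories.
\end{corollary}

\begin{proof}
By Theorem \ref{bound} and (F2), there are finitely many possibilities for the braided category $\G_\Gamma$. Its centralizer is weakly integral by Lemma \ref{mass}. If two modular categories have equivalent subcategories $\G_\Gamma$, then by Lemma \ref{gluing} their Witt classes differ by the class of a weakly integral category.
\end{proof}

\subsection{Proof of Theorem \ref{northcott}}
Since $\C$ is commensurable with $\widetilde\C$, it suffices to prove the following more precise statement.

\begin{theorem}\label{precise}
For every $M$ there is a finite list of fusion categories with the following property. If $h(\C)\le M$, then there is a weakly integral fusion category $\W$ such that $\widetilde\C\bt\W$ is Morita equivalent to a category containing a member of the list as a fusion subcategory of integer index.
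\end{theorem}

\begin{proof}
As $\C$ runs over the fusion categories of height at most $M$, the subcategories $\G_\Gamma\subset\Z(\widetilde\C)$ fall into finitely many braided equivalence classes, by Theorem \ref{bound} and (F2). For each class that occurs, fix one fusion category $\C_1$ giving rise to it. Our list consists of all fusion categories whose dimension equals one of the numbers $d(\widetilde\C_1)$. It is finite by (F2).

Let $h(\C)\le M$, and let $\C_1$ be the corresponding fixed category. Put $\B_1:=\Z(\widetilde\C_1)$ and $\B_2:=\Z(\widetilde\C)$. Identify their subcategories $\G_\Gamma$ with a single category $\G$, and let $\E_i$ and $\N$ be as in Lemma \ref{gluing}. The numbers $n_i:=d(\E_i)$ are integers by Lemma \ref{mass}.

The category $\N$ is Witt trivial, so $\N\cong\Z(\W)$ for some fusion category $\W$. The algebraic integer $d(\W)$ is totally positive and its square is the integer $n_1n_2$, so $d(\W)\in\BZ$.

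The category $\Z(\widetilde\C\bt\W)\cong\B_2\bt\N$ contains $\E_2\bt\E_2^{\rev}$. Hence it contains the connected \'etale algebra $A_{\E_2}$, of dimension $n_2$. By Lemma \ref{subcat}, $\widetilde\C\bt\W$ is Morita equivalent to a category with a fusion subcategory $\D$ of index $n_2$. Finally,
\[
d(\D)^2=\frac{d(\B_2)\,d(\N)}{n_2^2}=\frac{d(\G)\,n_2\cdot n_1n_2}{n_2^2}=d(\B_1)=d(\widetilde\C_1)^2,
\]
so $\D$ is on the list.
\end{proof}

\subsection{Description by group extensions}
The next result separates the non-integral part of a category of bounded height from its weakly integral part, at the cost of an extension by a group of bounded order. Such extensions are classified in \cite{ENO2}. For a category that is not spherical, the result applies to its pivotalization.

\begin{proposition}\label{extension}
Let $\C$ be a spherical fusion category with $h(\C)\le M$. Then $\C$ is Morita equivalent to a $G$-extension of a fusion category $\C_0$, where $\Z(\C_0)$ has a fusion subcategory $\G_0$ such that
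\begin{enumerate}
\item[(i)] $|G|\,d(\G_0)\le B(M)$;
\item[(ii)] the centralizer $\G_0'$ is weakly integral;
\item[(iii)] either $\Z(\C_0)\cong\G_0\bt\G_0'$, or $\G_0\cap\G_0'\cong\sVect$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\G:=\G_\Gamma\subset\Z(\C)$. Then $d(\G)\le B(M)$ and $\G'$ is weakly integral. The category $\G\cap\G'$ is symmetric. By Deligne's theorem \cite[\S9.9]{EGNO} it contains a Tannakian subcategory $\T=\Rep(G)$ such that the de-equivariantization of $\G\cap\G'$ by $\T$ is $\Vect$ or $\sVect$.

The de-equivariantization of $\T'$ by $\T$ is the category of local modules over the regular algebra of $\T$. By (E1) and (E2) it is equivalent to $\Z(\C_0)$ for some $\C_0$. By \cite[Theorem 1.3]{ENO3}, this means that $\C$ is Morita equivalent to a $G$-extension of $\C_0$.

Both $\G$ and $\G'$ lie between $\T$ and $\T'$. Let $\G_0,\E_0\subset\Z(\C_0)$ be their de-equivariantizations. These centralize each other, and their dimensions $d(\G)/|G|$ and $d(\G')/|G|$ have product $d(\Z(\C_0))$. So $\E_0=\G_0'$ by \eqref{centralizer}, which gives (i) and (ii).

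The intersection $\G_0\cap\E_0$ is the de-equivariantization of $\G\cap\G'$. If it is $\Vect$, then $\G_0$ is non-degenerate, and $\Z(\C_0)\cong\G_0\bt\G_0'$ by M\"uger's factorization theorem \cite[\S8.21]{EGNO}.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $\C$ be a near-group category with $n$ invertible objects $g$ and one further simple object $\rho$, where $\rho\ot\rho=\bigoplus_g g\oplus n\rho$. Such categories exist for all $n\ge1$ \cite{RW}. Let $a>0>a'$ be the roots of $t^2-nt-n$. They are irrational, and $d(\C)=n+a^2=a(a-a')$. So
\[
h(\C)=-\frac{a}{a'}=\frac{n+2+\sqrt{n^2+4n}}{2}.
\]
In particular, these categories are pairwise incommensurable for different $n$.
\end{example}

\begin{example}
In Theorem \ref{general}(i), the set $\Sigma$ must be closed under inverses. Let $p\ge5$ be a prime, and let $\C$ be the even part of the Verlinde category of $\mathfrak{sl}_2$ at level $p-2$. Then $d(\C)=p/(4\sin^2(\pi/p))$. If $\sigma(\zeta_p)=\zeta_p^2$, then
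\[
h_\sigma(\C)=4\cos^2(\pi/p)<4,\qquad h_{\sigma^{-1}}(\C)=\frac{\cos^2(\pi/2p)}{\sin^2(\pi/p)}.
\]
By Lemma \ref{fixed}(iii), the index $[\C:\C^{\{\sigma\}}]$ tends to infinity with $p$.
\end{example}

\begin{example}
The function $B(M)$ in Theorem \ref{index} cannot be taken to be a polynomial. Let $\F$ be the Fibonacci category and $\varphi:=(1+\sqrt5)/2$. Let the symmetric group $\mathfrak S_n$ permute the factors of $\F^{\bt n}$, and put
\[
\B:=\Z(\F^{\bt n}\rtimes\mathfrak S_n).
\]
Then $d(\B)=(n!)^2d(\F)^{2n}$ and $h(\B)=\varphi^{4n}$. By \cite{GNN}, $\B$ is the equivariantization of a braided $\mathfrak S_n$-crossed category $\X$ with trivial component $\Z(\F)^{\bt n}$, on which the group acts by permuting the factors.

Every simple object of $\Z(\F)^{\bt n}$ other than $\be$ has dimension $\varphi^j$ with $j\ge1$. So the trivial component of $\X_{\wi}$ is $\Vect$, and all simple objects of $\X_{\wi}$ are invertible. If $X$ is invertible of degree $g$ and $Y$ lies in the trivial component, then the crossed braiding gives
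\[
Y\ot X\cong X\ot Y\cong g(Y)\ot X.
\]
Thus $g(Y)\cong Y$ for all such $Y$, and $g=1$. Hence $\X_{\wi}=\Vect$, and Lemma \ref{fixed}(i) gives $\B_{\wi}=\Rep(\mathfrak S_n)$. Therefore
\[
[\B:\B_{\wi}]=n!\,d(\F)^{2n},
\]
which grows faster than any power of $h(\B)$.
\end{example}

\begin{thebibliography}{DMNO}

\bibitem[BNRW]{BNRW} P.~Bruillard, S.-H.~Ng, E.~Rowell, and Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. \textbf{29} (2016), 857--881.

\bibitem[CG]{CG} A.~Coste and T.~Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B \textbf{323} (1994), 316--321.

\bibitem[CMS]{CMS} F.~Calegari, S.~Morrison, and N.~Snyder, \emph{Cyclotomic integers, fusion categories, and subfactors}, Comm. Math. Phys. \textbf{303} (2011), 845--896.

\bibitem[DMNO]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

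\bibitem[DZ]{DZ} R.~Dvornicich and U.~Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Fusion categories and homotopy theory}, with an appendix by E.~Meir, Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem[ENO3]{ENO3} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011), 176--205.

\bibitem[GNN]{GNN} S.~Gelaki, D.~Naidu, and D.~Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory \textbf{3} (2009), 959--990.

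\bibitem[GS]{GS} T.~Gannon and A.~Schopieray, \emph{Algebraic number fields generated by dimensions in fusion rings}, arXiv:1912.12260.

\bibitem[Li]{Li} B.~Li, \emph{Dimension bounds for modular fusion categories}, arXiv:2612.33047.

\bibitem[Lo]{Lo} J.~H.~Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

\bibitem[Ma]{Ma} H.~B.~Mann, \emph{On linear relations between roots of unity}, Mathematika \textbf{12} (1965), 107--117.

\bibitem[Na]{Na} M.~B.~Nathanson, \emph{Additive number theory: inverse problems and the geometry of sumsets}, Graduate Texts in Mathematics \textbf{165}, Springer, 1996.

\bibitem[O1]{O1} V.~Ostrik, \emph{On formal codegrees of fusion categories}, Math. Res. Lett. \textbf{16} (2009), 895--901.

\bibitem[O2]{O2} V.~Ostrik, \emph{Remarks on global dimensions of fusion categories}, Contemp. Math. \textbf{728} (2019), 169--180.

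\bibitem[RW]{RW} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[S]{S} A.~Schopieray, \emph{Norm, trace, and formal codegrees of fusion categories}, J. Algebra \textbf{568} (2021), 362--385.

\end{thebibliography}

\end{document}
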